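\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{mythm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}

\newcommand{\ba}{\mathbf a}
\newcommand{\baa}{\mathbf a^{\mathbf a}}
\newcommand{\lr}[1]{\langle#1\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\Pn}{\mathbb P^{n-1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\bM}{\mathbf M}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Genus One Mirror Formula\\
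for Calabi-Yau Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a new proof of Popa's formula for the genus~1 Gromov-Witten invariants of
Calabi-Yau complete intersections in projective space. Like Kim and Lho, we start by
passing to quasimaps. We then compute the genus~1 quasimap invariants without torus
localization and without asymptotic expansions. For marked points that may collide,
Getzler's relation has only three terms. Together with the class of the locus of base
points, it gives a first-order differential equation for the invariants, which is solved
by comparing two coefficients of the Picard-Fuchs operator.
\end{abstract}

\tableofcontents

\section{The Mirror Formula}
\label{intro_sec}

The genus~1 GW-invariants of a quintic threefold were predicted in \cite{BCOV}.
Zinger \cite{Z1,Z2} proved the prediction and extended it to all Calabi-Yau hypersurfaces,
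and Popa \cite{Po} extended it further to complete intersections. Both apply torus
localization to a desingularized space of stable maps. Kim and Lho \cite{KL} found a
second proof, the simplest one we know of in the literature. It computes the genus~1
quasimap invariants by the localization method of \cite{Gi} and converts them into
GW-invariants by the wall-crossing theorem of \cite{CK3}; see \cite{Li,GZZ} for related
work. In this paper, we keep the conversion and replace the computation by a few linear
relations among invariants with one or two marked points.

Fix $n\ge2$ and a tuple $\ba=(a_1,\ldots,a_l)$ of positive integers with sum~$n$.
Let $X_{\ba}\subset\Pn$ be a smooth complete intersection of multi-degree~$\ba$ and let
$N_1^d(X_{\ba})$ be its genus~1 GW-invariant in degree~$d$. We use the notation of~\cite{Po}.
Thus, $\lr{\ba}=\prod_ka_k$, $\baa=\prod_ka_k^{a_k}$, and $\eps_i(\ba)$ is the coefficient of
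$w^{n-1-l-i}$ in the Taylor series of $(1+w)^n/\prod_k(1+a_kw)$. With $D=q\frac{d}{dq}$, put
\[
\tF(w,q)=\sum_{d=0}^{\infty}q^d\,
\frac{\prod_{k=1}^l\prod_{r=1}^{a_kd}(a_kw+r)}{\prod_{r=1}^d(w+r)^n}\,,
\qquad
\bM F(w,q)=\Big(1+\frac Dw\Big)\frac{F(w,q)}{F(0,q)}\,.
\]
The operator $\bM$ preserves the set of series in $1+q\Q(w)[[q]]$ whose coefficients are
regular at $w=0$. Define $I_p(q)=\bM^p\tF(0,q)$ for $0\le p\le n-1$ and
\[
J(q)=\frac1{I_0(q)}\sum_{d=1}^{\infty}q^d\,\frac{\prod_k(a_kd)!}{(d!)^n}
\sum_{k=1}^l\sum_{r=d+1}^{a_kd}\frac{a_k}{r}\,.
\]

\begin{mythm}[{\cite[Theorem 1]{Po}}]\label{main_thm}
If $Q=q\,e^{J(q)}$, then
\begin{align*}
\sum_{d=1}^{\infty}N_1^d(X_{\ba})\,Q^d
&=\frac{\lr{\ba}}{24}\Big(\eps_0(\ba)\log I_0(q)+\eps_1(\ba)J(q)\Big)\\
&\quad-\begin{cases}
\frac{n-l}{48}\log(1-\baa q)+\sum\limits_{p=0}^{(n-2-l)/2}\frac{(n-l-2p)^2}{8}\log I_p(q),
&n-l\text{ even};\\[10pt]
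\frac{n-3-l}{48}\log(1-\baa q)+\sum\limits_{p=0}^{(n-3-l)/2}\frac{(n-l-2p)^2-1}{8}\log I_p(q),
&n-l\text{ odd}.
\end{cases}
\end{align*}
\end{mythm}

If $l=n$, then $X_{\ba}$ is empty and every term above is zero; we assume from now on that
$l<n$. For the quintic threefold, $\lr{\ba}\eps_0(\ba)=-200$ and $\lr{\ba}\eps_1(\ba)=50$.
The right-hand side is then
\[
\tfrac{25}{12}J(q)-\tfrac{31}{3}\log I_0(q)-\tfrac12\log I_1(q)-\tfrac1{12}\log(1-5^5q),
\]
which is the prediction of \cite{BCOV}.

\section{Outline of the argument}
\label{outline_sec}

For $d\ge1$, the space $\fQ^1_{0,d}$ of unmarked genus~1 stable quasimaps to $\Pn$ of
degree~$d$ is smooth of dimension~$nd$; its definition is recalled in
Section~\ref{moduli_subs}. If $L$ is the universal line bundle and $\pi$ is the projection
from the universal curve, then $\V_d=\bigoplus_k\pi_*L^{a_k}$ is a vector bundle of
rank~$nd$. The equations of $X_{\ba}$ give a section of $\V_d$ cutting out the quasimaps
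to~$X_{\ba}$, and the virtual class of this locus pushes forward to $e(\V_d)$; see
\cite{KKP} and \cite[(2.1)]{KL}. So
\[
G(q)=\sum_{d=1}^{\infty}q^d\int_{\fQ^1_{0,d}}e(\V_d)
\]
is the generating series of the genus~1 quasimap invariants of $X_{\ba}$.
The wall-crossing theorem of Ciocan-Fontanine and Kim, in the form
\cite[Corollary~1.9]{CK3}, states that
\begin{equation}\label{wall_e}
\sum_{d=1}^{\infty}N_1^d(X_{\ba})\,Q^d
=G(q)+\frac{\lr{\ba}}{24}\Big(\eps_0(\ba)\log I_0(q)+\eps_1(\ba)J(q)\Big).
\end{equation}
Here we have written the Chern numbers $\int_{X_{\ba}}H^ic_{n-1-l-i}(X_{\ba})$, with $H$ the
hyperplane class, as $\lr{\ba}\eps_i(\ba)$.

Besides the construction of the moduli spaces, we quote three theorems: \eqref{wall_e},
Getzler's relation~\eqref{getzler_e}, and the non-equivariant genus~0 mirror
theorem~\eqref{g0_e}. The first is a substantial result, and we do not reprove or simplify
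it. It is a case of a comparison of virtual classes valid in every genus and for general GIT
targets \cite{Zh}, and it evaluates neither of the two series it compares. It is used in the
same way in \cite{KL}, and it stands in for the comparison theorems of \cite{LiZ,VZ,Z1}
that are quoted in~\cite{Po}.

What remains is to find $G$. In \cite{KL}, this takes sums over fixed loci of vertex and loop
types, the Birkhoff factorization of an equivariant big $I$-function, and the asymptotic
expansion of a hypergeometric series. We need none of these. Instead, we consider two
equivariant genus~1 series, $\lr{H^{n+1}}$ and $\lr{H^n,H^2}$. Imposing a base point at a
marked point (Lemma~\ref{base_lmm}) expresses both of them in terms of $DG$. Getzler's
relation ties them to a genus~0 trace (Proposition~\ref{main_prp}). This trace is quadratic
in the series $D\log I_p$ and is evaluated in Section~\ref{hg_sec}, which is purely
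algebraic. Section~\ref{comp_sec} solves the resulting equation for $DG$. The identities
among the $I_p$ that we need, due to \cite{ZaZ,Po}, are proved along the way.

Several of the tools come from earlier work. Keeping only the top symmetric function of the
equivariant parameters goes back to \cite{Z2}. Light points are used in \cite{KL} to mark
genus~1 curves while keeping $\V_d$ a vector bundle. The map trading a marked point for a
base point is from \cite{CK1}. The genus~0 operators below are of the kind studied in
\cite{LM,Le}, and \eqref{divisor_e} is the quasimap version of a relation of \cite{LP}.
Dubrovin and Zhang \cite{DZ} solved Getzler's equation for all semisimple Frobenius
manifolds; their theorem suggests that our approach should work, but is not used.

The following abbreviations are in force throughout:
\[
Y=\frac1{1-\baa q}\,,\qquad t=Y-1=\baa q\,Y=D\log Y,\qquad
\sigma=\sum_{k=1}^l\frac1{a_k}\,,\qquad
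\xi=\sum_{k=1}^l\sum_{j=1}^{a_k}\frac j{a_k}=\frac{n+l}2\,.
\]

\section{Equivariant Quasimap Invariants}
\label{setup_sec}

\subsection{Moduli spaces and equivariant cohomology}
\label{moduli_subs}

For $g\in\{0,1\}$ and $m,d\ge0$ with $m+d>0$, let $\fQ^g_{m,d}$ be the moduli space of
tuples $(C,x_1,\ldots,x_m,L,s)$ such that
\begin{itemize}
\item $C$ is a smooth genus~1 curve or a cycle of one or more rational curves if $g=1$, and a
chain of rational curves with distinct smooth marked points $p_1,p_2$ at its two ends if $g=0$;
\item the \emph{light points} $x_i$ are smooth points of $C$, different from $p_1$ and $p_2$,
but not necessarily from each other;
\item $L$ is a line bundle of degree $d$, and $s\in H^0(C,L\otimes\C^n)$ has finitely many
zeros, none of them at a node, at $p_1$, or at~$p_2$;
\item every component on which $L$ has degree $0$ contains a light point.
\end{itemize}
These are proper Deligne-Mumford stacks, and forgetting $x_{m+1}$ identifies
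$\fQ^g_{m+1,d}$ with the universal curve over $\fQ^g_{m,d}$; see \cite{MOP},
\cite[Section~2]{CK2}, and \cite[Section~2.2]{KL}. For $d=0$, they are the products of $\Pn$
with the smooth spaces $\oM_{1,0|m}$ and $\oM_{0,2|m}$ of weighted stable curves of \cite{Ha}.
In genus~0, the values of $s$ at $p_1$ and $p_2$ define maps $\ev_1,\ev_2$ to~$\Pn$.

The sheaf $\omega_\pi$ if $g=1$, or $\omega_\pi(p_1+p_2)$ if $g=0$, is trivial on the fibers
of~$\pi$. It is thus the pullback of a line bundle $\bE$, which is also the cotangent line
at each~$x_i$. Since $L$ has nonnegative degree on every component, Serre duality shows that
for $a,d\ge1$
\begin{equation}\label{vanish_e}
H^1(C,L^a)=0\quad\text{if }g=1,\qquad H^1\big(C,L^a(-p_1-p_2)\big)=0\quad\text{if }g=0.
\end{equation}
If $g=0$, then also $H^1(C,L^a(-p_i))=0$ for all $d\ge0$. Therefore, unless $(g,d)=(1,0)$,
the space $\fQ^g_{m,d}$ is smooth over the smooth Artin stack of the underlying marked
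curves. Its dimension is then $nd+m$ if $g=1$ and $nd+n-2+m$ if $g=0$. In genus~0, we have
the vector bundles
\[
\V_d=\bigoplus_k\pi_*L^{a_k}\qquad\text{and}\qquad
\V_d'=\bigoplus_k\pi_*\big(L^{a_k}(-p_1)\big),
\]
the second of which has rank $nd$.

The group $GL_n$ acts on these spaces through $s$, leaving $C$ and $L$ unchanged. Unless
stated otherwise, we work in $GL_n$-equivariant rational cohomology modulo the relations
\[
c_1(\C^n)=\ldots=c_{n-1}(\C^n)=0,\qquad c_n(\C^n)=-1.
\]
Pullbacks and pushforwards descend to this quotient, and complex degrees are defined
modulo~$n$. For any line bundle $N$, we have $e(N\otimes\C^n)=c_1(N)^n-1$. The cohomology of
$\Pn$ becomes $R=\Q[H]/(H^n-1)$, and $\int_{\Pn}H^j$ is $1$ if $j\equiv-1\pmod n$ and $0$
otherwise.

Let $H_i=c_1(x_i^*L)$ and $\la=c_1(\bE)$. If $g=0$, the residue at $p_1$ trivializes $\bE$,
and so $\la=0$. If $g=1$ and $m\ge1$, then $\la$ is pulled back from $\oM_{1,1}$, where its
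integral is $1/24$; in particular, $\la^2=0$. The divisor $\Delta_{ij}=\{x_i=x_j\}$ is a copy
of $\fQ^g_{m-1,d}$ and satisfies
\begin{equation}\label{diag_e}
H_i\Delta_{ij}=H_j\Delta_{ij},\qquad \Delta_{ij}^2=-\la\Delta_{ij}.
\end{equation}

\subsection{Generating functions}

Define a class $\Om_d$ on $\fQ^g_{m,d}$ by
\[
\Om_d=\begin{cases}
e(\V_d'),&\text{if }g=0;\\
e(\V_d),&\text{if }g=1,\ d\ge1;\\
nH^{n-1}+\big(n\sigma-\binom n2\big)\la H^{n-2},&\text{if }g=1,\ d=0.
\end{cases}
\]
The last line is chosen so that Lemma~\ref{base_lmm} holds in all degrees.
For $m\ge1$ and $f_1,\ldots,f_m\in\Q[H,\la]$, define a power series and an endomorphism of
$R[[q]]$ by
\begin{align*}
\lr{f_1,\ldots,f_m}&=\sum_{d=0}^{\infty}q^d\int_{\fQ^1_{m,d}}\Om_d\prod_if_i(H_i,\la),\\
A(f_1,\ldots,f_m)\gamma&=\sum_{d=0}^{\infty}q^d\,
\ev_{1*}\Big(\Om_d\,\ev_2^*\gamma\,\prod_if_i(H_i,0)\Big),
\end{align*}
where the pushforward is from $\fQ^0_{m,d}$. Both are symmetric in the insertions $f_i$, and
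a factor of $\la$ can be moved from one insertion to another. We write $A$ for $A(H)$.

The classes $\Om_d$, $\la$, $H_1,\ldots,H_m$ and the maps $\ev_j$ are compatible with
forgetting $x_{m+1}$, while $H_{m+1}$ has degree $d$ on the fibers. Hence, for both types of
series,
\begin{equation}\label{rules_e}
\text{an extra insertion $1$ gives $0$, and an extra insertion $H$ acts as $D$.}
\end{equation}
The same argument, with the $d=0$ terms computed directly, gives
\begin{equation}\label{init_e}
\lr{\la}=\frac n{24}\,,\qquad
\lr{H}=DG+\frac1{24}\Big(n\sigma-\binom n2\Big),\qquad
A(1)=\id,\qquad A=H+DK,
\end{equation}
where $K\gamma=\sum_{d\ge1}q^d\,\ev_{1*}(\Om_d\,\ev_2^*\gamma)$ is defined using
$\fQ^0_{0,d}$. In the second identity, the equivariant integral of $e(\V_d)$ equals the
ordinary one because the rank of $\V_d$ is the dimension of~$\fQ^1_{0,d}$.

\subsection{A base point lemma}

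For $m,d\ge1$, let $b:\fQ^g_{m,d-1}\to\fQ^g_{m,d}$ be the map that replaces $L$ by $L(x_1)$
and $s$ by its image under $L\to L(x_1)$. It preserves $\la$, $\ev_1$, and $\ev_2$, while
\begin{equation}\label{bpull_e}
b^*H_1=H_1-\la,\qquad b^*H_i=H_i+\Delta_{1i}\quad\text{for }i>1.
\end{equation}

\begin{lmm}\label{base_lmm}
For $g\in\{0,1\}$ and $m,d\ge1$,
\[
(H_1^n-1)\,\Om_d=\baa\,b_*\Big(\big(H_1^n-\xi\la H_1^{n-1}\big)\Om_{d-1}\Big).
\]
For $d=0$, the left-hand side vanishes.
\end{lmm}

\begin{proof}
The last claim is the relation $H^n=1$ in $R$. For $d\ge1$, the map $b$ is an isomorphism
onto the zero scheme of the section $s(x_1)$ of $x_1^*L\otimes\C^n$; its inverse replaces $L$
by $L(-x_1)$. The Euler class of this bundle is $H_1^n-1$. Put
\[
\Pi=\prod_{k=1}^l\prod_{j=1}^{a_k}(a_kH_1-j\la)=\baa\big(H_1^n-\xi\la H_1^{n-1}\big).
\]

Suppose $(g,d)\ne(1,1)$. The zero scheme is then smooth of codimension $n$, and so
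$H_1^n-1=b_*1$. We filter $\pi_*(L^a(ax_1))$ by the order of the pole at $x_1$. Since
$R^1\pi_*L^a=0$ on $\fQ^g_{m,d-1}$, the graded pieces are $\pi_*L^a$ and
$x_1^*L^a\otimes\bE^{-j}$ with $1\le j\le a$. In genus~0, the same holds with $L^a(-p_1)$ in
place of~$L^a$. Thus, $b^*\Om_d=\Pi\,\Om_{d-1}$, and the claim follows.

Suppose $(g,d)=(1,1)$. Then $h^0(C,L)=1$, and so $s$ takes values in $L\otimes\ell$ for a
unique line $\ell\subset\C^n$. The section $s(x_1)$ lies in the line subbundle
$x_1^*L\otimes\ell$ and cuts out the divisor $\fQ^1_{m,0}=\oM_{1,0|m}\times\Pn$. On this
divisor, the quotient $x_1^*L\otimes(\C^n/\ell)$ is $\bE^{-1}\otimes T\Pn$. Therefore,
\[
H_1^n-1=b_*\Big(nH^{n-1}-\binom n2\la H^{n-2}\Big).
\]
In the filtration above, the piece with $j=1$ is now absent, because $\pi_*\cO(x_1)=\cO$.
Since $H$ is invertible in $R$, this gives
\[
b^*\Om_1=\Pi\,\prod_k\frac{a_kH}{a_kH-\la}=\Pi\,\big(1+\sigma\la H^{-1}\big).
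\]
It remains to note that
$\big(nH^{n-1}-\binom n2\la H^{n-2}\big)(1+\sigma\la H^{-1})=\Om_0$.
\end{proof}

\subsection{Relations from moduli of curves}

We next pull back one relation from $\oM_{0,2|2}$ and one from $\oM_{1,0|4}$ by the
$GL_n$-invariant maps that forget $(L,s)$ and any additional light points and stabilize the
curve. Stabilization is an isomorphism near the light points that are kept, so $\Delta_{ij}$
pulls back to~$\Delta_{ij}$. The smoothing parameter of a node of the stabilized curve pulls
back to the product of the smoothing parameters of the nodes over it. By the smoothness noted
after \eqref{vanish_e}, the latter are part of a system of local coordinates. Thus, as for
stable maps, a boundary stratum pulls back to the sum of the corresponding strata over all
distributions of the degree and of the additional points, each with multiplicity one.

\begin{lmm}\label{g0_lmm}
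For all $f_1,f_2,f_3\in\Q[H]$,
\[
A(f_1f_2)=A(f_1)A(f_2),\qquad
A(f_1f_2,f_3)=A(f_1,f_3)A(f_2)+A(f_1)A(f_2,f_3).
\]
Furthermore, $A(H^i)=A^i$ for all $i\ge0$, and $A^n=Y\cdot\id$.
\end{lmm}

\begin{proof}
On $\oM_{0,2|2}\cong\mathbb P^1$, the point $\Delta_{12}$ is equivalent to the point at which
a node separates $p_1,x_1$ from $x_2,p_2$. We pull this relation back to $\fQ^0_{2,d}$ and
$\fQ^0_{3,d}$. The boundary divisors that appear are fiber products
$\fQ^0_{m_1,d_1}\times_{\Pn}\fQ^0_{m_2,d_2}$ over the smooth maps $\ev_2$ and $\ev_1$.
On each of them there is an exact sequence $0\to\V'_{d_2}\to\V'_d\to\V'_{d_1}\to0$, so
$\Om_d=\Om_{d_1}\Om_{d_2}$ and the divisor contributes the composition of the operators of
its two factors. This gives the first two identities, and so $A(H^i)=A^i$. By
Lemma~\ref{base_lmm} with $g=0$ and $m=1$, we have $A^n-\id=\baa q\,A^n$.
\end{proof}

\begin{lmm}\label{g1_lmm}
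For all $f_1,\ldots,f_4\in\Q[H,\la]$,
\[
\sum_{ij|kr}\lr{f_if_j,f_kf_r}-\sum_{i|jkr}\lr{f_i,f_jf_kf_r}
=\frac1{12}\sum_{ij|kr}\tr\big(A(f_i,f_j)A(f_k,f_r)\big).
\]
The sums run over the three partitions of $\{1,2,3,4\}$ into two pairs and the four
partitions into a singleton and a triple.
\end{lmm}

\begin{proof}
Getzler's relation \cite[Theorem~1.8]{Ge} states that
\begin{equation}\label{getzler_e}
12\delta_{2,2}-4\delta_{2,3}-2\delta_{2,4}+6\delta_{3,4}+\delta_{0,3}+\delta_{0,4}
-2\delta_\beta=0\in H_4(\oM_{1,4};\Q).
\end{equation}
Each $\delta$ is the sum of the orbifold classes of the strata in one $S_4$-orbit. We push
\eqref{getzler_e} forward by the reduction morphism $\oM_{1,4}\to\oM_{1,0|4}$ of \cite{Ha},
which contracts all rational tails.
\begin{itemize}
\item The three strata of $\delta_{2,2}$ have two tails with two marked points each. They map
with degree one onto the loci $\Delta_{ij}\cap\Delta_{kr}$.
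\item The twelve strata of $\delta_{2,3}$ have a two-component tail with three marked points.
They map with degree one onto the four loci $\Delta_{jk}\cap\Delta_{jr}$, three onto each.
\item In $\delta_{2,4}$, $\delta_{3,4}$, $\delta_{0,3}$, and $\delta_{0,4}$, some component
of a tail has at least four special points. Its moduli are forgotten, so these classes push
forward to zero.
\item The three strata of $\delta_\beta$ have two rational components that meet twice and
carry two marked points each. The reduction is an isomorphism near their generic points.
We denote their images by $B_{ij|kr}$.
\end{itemize}
Dividing by $12$, we obtain
\begin{equation}\label{light_e}
\sum_{ij|kr}\Delta_{ij}\Delta_{kr}-\sum_{i|jkr}\Delta_{jk}\Delta_{jr}
=\frac16\sum_{ij|kr}B_{ij|kr}\in H^4(\oM_{1,0|4};\Q).
\end{equation}

For $d\ge1$, we pull \eqref{light_e} back to $\fQ^1_{4,d}$ and integrate it against
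$\Om_d\prod_if_i(H_i,\la)$. Its left-hand side gives the coefficient of $q^d$ on the
left-hand side of the lemma. The pullback of $B_{ij|kr}$ is one half of the pushforward of
the fundamental class of
\[
\bigsqcup_{d_1+d_2=d}\fQ^0_{2,d_1}\times_{\Pn\times\Pn}\fQ^0_{2,d_2}.
\]
Here the first chain carries $x_i,x_j$, the second carries $x_k,x_r$, and the point $p_1$ of
each chain is glued to the point $p_2$ of the other; the factor of one half accounts for the
two orderings of the new nodes. The fiber products are transverse, since $(\ev_1,\ev_2)$ is
smooth in positive degree by~\eqref{vanish_e}. On each of them, $\la=0$, because the residue
at one of the new nodes trivializes~$\bE$. The normalization sequence gives
$\V_d=\V'_{d_1}+\V'_{d_2}$ in $K$-theory, and so $\Om_d=\Om_{d_1}\Om_{d_2}$. By the K\"unneth
decomposition of the diagonal of~$\Pn$, the integral over the disjoint union is thus the
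coefficient of $q^d$ in $\tr(A(f_i,f_j)A(f_k,f_r))$.

For $d=0$, both sides of the lemma vanish, since $\oM_{1,0|2}$ is a surface on which
$\la^2=0$ and $\oM_{0,2|2}$ is a curve on which $\la=0$.
\end{proof}

\begin{prp}\label{main_prp}
For every $N\ge1$,
\begin{align}
(N+1)\lr{H^N,H^2}-2N\,D\lr{H^{N+1}}
&=\frac14\sum_{i=0}^N\tr\big(D(A^i)D(A^{N-i})\big),\label{main_e1}\\
(N+1)\lr{\la H^N,H^2}-2N\,D\lr{\la H^{N+1}}&=0.\label{main_e2}
\end{align}
\end{prp}

\begin{proof}
Let $\theta$ be either $1$ or $\la$, and put $\phi_i=\lr{\theta H^i,H^{N+2-i}}$.
Then $\phi_i=\phi_{N+2-i}$. By \eqref{rules_e}, $\phi_0=0$ and $\phi_1=D\lr{\theta H^{N+1}}$.
We apply Lemma~\ref{g1_lmm} to $(\theta H,H,H^i,H^j)$ with $i+j=N$. Its left-hand side is
\[
(\phi_2-2\phi_1)-(\phi_i-2\phi_{i+1}+\phi_{i+2}).
\]
The sum of these expressions over $0\le i\le N$ telescopes to $(N+1)\phi_2-2N\phi_1$.

If $\theta=\la$, the right-hand side is zero. Suppose $\theta=1$, and let
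$T_i(Z)=\sum_{k=0}^{i-1}A^kZA^{i-1-k}$. By \eqref{rules_e} and Lemma~\ref{g0_lmm},
\[
A(H,H^i)=D(A^i)=T_i(DA),\qquad A(H^i,H^j)=T_i\big(A(H,H^j)\big)=T_i\big(D(A^j)\big).
\]
Since $\tr(Z\,T_i(Z'))=\tr(T_i(Z)Z')$, each of the three traces in Lemma~\ref{g1_lmm} equals
$\tr(D(A^i)D(A^j))$.
\end{proof}

\section{Two properties of the hypergeometric series $\tF$}
\label{hg_sec}

The next lemma evaluates the trace in \eqref{main_e1}. Its proof is the classical
factorization of a differential operator by a flag of solutions; a variant of the first
identity is obtained in this way in \cite{ZaZ,Po}. For $0\le p\le n-1$, let
$v_p=D\log(I_0I_1\cdots I_p)$. Put
\[
W=\frac12\sum_{p=0}^{n-1}p(n-p)\,D\log I_p,\qquad
\kappa=\frac{n(\sigma-n)}{12}\,,\qquad \nabla=nD-t.
\]
Since $Dt=t(1+t)$, the operator $\nabla$ satisfies
\begin{equation}\label{nabla_e}
\nabla1=-t,\qquad \nabla t=nt+(n-1)t^2.
\end{equation}

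\begin{lmm}\label{hg_lmm}
The series $I_p$ satisfy
\begin{gather}
\sum_{p=0}^{n-1}(n-p)\log I_p=\xi\log Y,\label{hg_e1}\\
\sum_{0\le p<r\le n-1}(v_r-v_p)(t-v_r+v_p)
=-2\nabla\Big(W-\frac{\xi(n-\xi)}2\,t+\kappa\Big).\label{hg_e2}
\end{gather}
\end{lmm}

\begin{proof}
Let $\xi_2$ be the second elementary symmetric function of the $n$ numbers $j/a_k$ with
$1\le j\le a_k$. Consider the monic differential operators
\begin{align*}
P_1&=Y\Big(D^n-q\prod_{k=1}^l\prod_{j=1}^{a_k}(a_kD+j)\Big)
=D^n-\xi tD^{n-1}-\xi_2tD^{n-2}-\ldots,\\
P_2&=(I_0\cdots I_{n-1})\,D\frac1{I_{n-1}}\cdots D\frac1{I_1}D\frac1{I_0}
=(D-v_{n-1})\cdots(D-v_0).
\end{align*}
The definition of $\tF$ gives $P_1(q^w\tF)=w^nq^wY$. The definition of $\bM$ gives
$P_2(q^w\tF)=w^nq^wI_0\cdots I_{n-1}\bM^n\tF$. So both operators annihilate the coefficients
of $1,w,\ldots,w^{n-1}$ in~$q^w\tF$. These are linearly independent, being polynomials in
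$\log q$ of degrees $0,1,\ldots,n-1$. Since $P_1-P_2$ has order less than $n$, it is zero.

Let $E_1$ and $E_2$ be the first two elementary symmetric functions of the $v_p$. Comparing
the coefficients of $D^{n-1}$ and of $D^{n-2}$ in $P_1=P_2$, we find that
\[
E_1=\xi t,\qquad E_2-\sum_p(n-1-p)Dv_p=-\xi_2t.
\]
The first equation integrates to \eqref{hg_e1}. Since
$2W=\sum_{p<r}(v_r-v_p)=\sum_p(2p-n+1)v_p$, the second becomes
\[
E_2=\frac{n-1}2\,\xi\,t(1+t)-DW-\xi_2t.
\]
Using $\sum_{p<r}(v_r-v_p)^2=(n-1)E_1^2-2nE_2$ and \eqref{nabla_e}, we see that the left-hand
side of \eqref{hg_e2} is
\[
2tW-(n-1)E_1^2+2nE_2=-2\nabla W+\xi(n-\xi)\nabla t+n(\xi^2-2\xi_2-\xi)\,t.
\]
The last term equals $-2\nabla\kappa$, because
\[
\xi^2-2\xi_2-\xi=\sum_{k=1}^l\sum_{j=1}^{a_k}\Big(\frac{j^2}{a_k^2}-\frac j{a_k}\Big)
=\sum_{k=1}^l\frac{1-a_k^2}{6a_k}=\frac{\sigma-n}6\,.\qedhere
\]
\end{proof}

\section{Computation of the genus 1 quasimap invariants}
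\label{comp_sec}

We now prove the following formula, which is equivalent to \cite[Theorem~1.1]{KL}, and deduce
Theorem~\ref{main_thm} from it.

\begin{mythm}\label{G_thm}
The genus~1 quasimap invariants of $X_{\ba}$ are given by
\[
G(q)=-\frac{n-l}{48}\log(1-\baa q)-\frac1{16}\sum_{p=0}^{n-l}(n-l-2p)^2\log I_p(q).
\]
\end{mythm}

\subsection{The genus zero operator}

Let $\psi_1$ be the cotangent class at $p_1$ on $\fQ^0_{0,d}$. On the \emph{ordinary}
cohomology $\Q[H]/(H^n)$ of~$\Pn$, define
\[
S\gamma=\gamma+\sum_{d=1}^{\infty}q^d\,
\ev_{1*}\Big(\frac{e(\V_d')\,\ev_2^*\gamma}{1-\psi_1}\Big).
\]
The genus~0 mirror theorem for quasimaps \cite[Theorem~1]{CoZ}, at $\hbar=1$, states that
\begin{equation}\label{g0_e}
S1=\tF(H,q)/I_0(q).
\end{equation}

\begin{prp}\label{A_prp}
For $0\le p\le n-1$, the identity $AH^{p-1}=I_pH^p$ holds in $R[[q]]$. Furthermore,
\begin{equation}\label{I_e}
I_p=I_{n-l-p}\ \text{ if }0\le p\le n-l,\qquad
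I_p=1\ \text{ if }n-l<p<n,\qquad I_0I_1\cdots I_{n-l}=Y.
\end{equation}
\end{prp}

\begin{proof}
Since $A$ raises degrees by one, $AH^{p-1}=\alpha_pH^p$ for some $\alpha_p\in1+q\Q[[q]]$
indexed by $p\in\Z/n$. If $1\le p\le n-1$, the class $c_n(\C^n)$ cannot appear in $AH^{p-1}$
for degree reasons, so this identity also holds in ordinary cohomology.

We first verify \eqref{I_e} for the $\alpha_p$. The class
$\lr{\ba}\,\ev_1^*H^l\,e(\V_d')=e(\V_d)$ is symmetric in $p_1$ and~$p_2$. Hence, $A$ is
self-adjoint for the pairing $\int_{\Pn}H^l\gamma\gamma'$ on $R$. Taking $\gamma=H^{p-1}$ and
$\gamma'=H^{n-l-p-1}$ gives $\alpha_p=\alpha_{n-l-p}$. For $d\ge1$, the bundle $\V_d'$
surjects onto $\bigoplus_k\ev_2^*\cO(a_k)$ by \eqref{vanish_e}, so $e(\V_d')$ is divisible by
$\ev_2^*H^l$. In ordinary cohomology, $KH^{p-1}$ therefore vanishes if $p>n-l$. By
\eqref{init_e}, $\alpha_p=1$ for $n-l<p<n$. The product of all the $\alpha_p$ is $Y$ by
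Lemma~\ref{g0_lmm}.

We next show that $\alpha_p=I_p$ for $1\le p\le n-1$, working in ordinary cohomology.
For $d_1,d_2\ge1$ with $d_1+d_2=d$, let $B_{d_1,d_2}\subset\fQ^0_{0,d}$ be the divisor where a
node cuts off a subchain of degree $d_1$ containing~$p_1$. Let $Z_{d_1,d_2}$ be the divisor in
the universal curve swept out by these subchains. The line bundle
$L(-dp_1-\sum d_2Z_{d_1,d_2})$ has degree $0$ on every component of every fiber, so it is
pulled back from the base. Comparing its restrictions to $p_1$ and $p_2$ gives
\begin{equation}\label{divisor_e}
\ev_1^*H+d=\ev_2^*H+d(1-\psi_1)+\sum d_2B_{d_1,d_2}.
\end{equation}
We multiply \eqref{divisor_e} by $q^de(\V_d')\,\ev_2^*\gamma/(1-\psi_1)$, push forward by
$\ev_1$, and split the boundary terms as in the proof of Lemma~\ref{g0_lmm}. The result is
\[
(H+D)S\gamma=S(H+DK)\gamma=SA\gamma\qquad\text{for all }\gamma\in\Q[H]/(H^n).
\]
Suppose $SH^{p-1}=H^{p-1}\bM^{p-1}\tF(H,q)/I_{p-1}$; for $p=1$, this is \eqref{g0_e}.
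Applying $H+D$ gives
\[
\alpha_p\,SH^p=H^p\,\bM^p\tF(H,q).
\]
For dimensional reasons, $SH^p\equiv H^p$ modulo $H^{p+1}$. Thus, $\alpha_p=I_p$ and
$SH^p=H^p\bM^p\tF(H,q)/I_p$, and the induction continues up to $p=n-1$.

Finally, \eqref{I_e} for the $\alpha_p$ implies that
\[
\sum_{p=0}^{n-1}(n-p)\log\alpha_p=\Big(n-\frac{n-l}2\Big)\log Y=\xi\log Y.
\]
Comparing this with \eqref{hg_e1}, we conclude that $\alpha_0=I_0$ as well.
\end{proof}

\subsection{Proofs of Theorems \ref{G_thm} and \ref{main_thm}}

We evaluate the two sides of \eqref{main_e1} for $N=n$, beginning with the left.
Multiply the $g=1$ case of Lemma~\ref{base_lmm} by $\la$ and by $H_1$ for $m=1$, and by
$H_2^2$ for $m=2$. By \eqref{bpull_e} and \eqref{diag_e},
$b^*H_2^2=H_2^2+(2H_1-\la)\Delta_{12}$. Integrating, summing over $d$, and using
$\lr{1,H^2}=0$, we obtain
\begin{align*}
\lr{\la H^n}-\lr{\la}&=\baa q\,\lr{\la H^n},\\
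\lr{H^{n+1}}-\lr{H}&=\baa q\,\Big(\lr{H^{n+1}}-(\xi+1)\lr{\la H^n}\Big),\\
\lr{H^n,H^2}&=\baa q\,\Big(\lr{H^n,H^2}-\xi\lr{\la H^{n-1},H^2}
+2\lr{H^{n+1}}-(2\xi+1)\lr{\la H^n}\Big).
\end{align*}
The first equation and \eqref{init_e} give $\lr{\la H^n}=\frac n{24}Y$. By \eqref{main_e2}
with $N=n-1$, it follows that $\lr{\la H^{n-1},H^2}=\frac{n-1}{12}\,tY$. The other two
equations now become
\[
\lr{H^{n+1}}=Yh,\qquad
\lr{H^n,H^2}=tY\Big(2h-\frac{n(2\xi+1)+2(n-1)\xi t}{24}\Big),
\]
where $h=\lr{H}-\frac{n(\xi+1)}{24}\,t$. By \eqref{nabla_e} and \eqref{init_e}, the left-hand
side of \eqref{main_e1} is thus
\begin{equation}\label{lhs_e}
-Y\,\nabla\Big(2h+\frac{n+1}{24}(2\xi t-n)\Big)
=-Y\,\nabla\Big(2DG-\frac{n-l}{24}\,t+\kappa\Big).
\end{equation}

On the right-hand side, the terms with $i=0$ and $i=n$ vanish. Let $0<i<n$, and let
$p,r\in\{0,\ldots,n-1\}$ satisfy $r\equiv p+i\pmod n$. By Proposition~\ref{A_prp},
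$A^iH^p=yH^r$ and $A^{n-i}H^r=(Y/y)H^p$ for some power series~$y$. So the basis vector $H^r$
contributes
\[
Dy\cdot D(Y/y)=Y\,(D\log y)(t-D\log y)
\]
to $\tr(D(A^i)D(A^{n-i}))$. If $p<r$, then $D\log y=v_r-v_p$. If $p>r$, then
$t-D\log y=v_p-v_r$. Each unordered pair $\{p,r\}$ occurs twice in the sum. By \eqref{hg_e2},
the right-hand side of \eqref{main_e1} is thus
\begin{equation}\label{rhs_e}
\frac Y2\sum_{p<r}(v_r-v_p)(t-v_r+v_p)
=-Y\,\nabla\Big(W-\frac{\xi(n-\xi)}2\,t+\kappa\Big).
\end{equation}

The arguments of $\nabla$ in \eqref{lhs_e} and \eqref{rhs_e} have the same constant
term~$\kappa$. Since $\nabla q^d=nd\,q^d+O(q^{d+1})$, the operator $\nabla$ is injective on
$q\Q[[q]]$. Therefore,
\[
2DG=\frac{n-l}{24}\,t+W-\frac{\xi(n-\xi)}2\,t.
\]
The average of the values of $p(n-p)$ at $p$ and at $n-l-p$ is
$\xi(n-\xi)-\frac14(n-l-2p)^2$. So \eqref{I_e} gives
\[
W=\frac{\xi(n-\xi)}2\,t-\frac18\sum_{p=0}^{n-l}(n-l-2p)^2\,D\log I_p.
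\]
Since $t=-D\log(1-\baa q)$ and $G(0)=0$, the last two equations prove Theorem~\ref{G_thm}.

To obtain Theorem~\ref{main_thm}, we substitute Theorem~\ref{G_thm} into \eqref{wall_e} and
combine the terms indexed by $p$ and $n-l-p$ using \eqref{I_e}. If $n-l$ is even, the middle
term vanishes, and we get the first case of the formula. If $n-l$ is odd, we first write
\[
\frac1{16}\sum_{p=0}^{n-l}(n-l-2p)^2\log I_p
=\frac1{16}\sum_{p=0}^{n-l}\big((n-l-2p)^2-1\big)\log I_p-\frac3{48}\log(1-\baa q).
\]
The two middle terms of the new sum vanish, and we get the second case. \qed

\end{document}
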